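\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{The Projective Resolution of a Cuspidal Representation of a Finite Linear Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\hH}{\widehat{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
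\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\bar\pi$ be an irreducible cuspidal, non-supercuspidal representation of $G=\GL_n(\F_q)$ in characteristic $\ell\nmid q$. For $\ell>n$, Paige identified the endomorphism ring of the projective envelope of $\bar\pi$ with a ring of cyclotomic invariants. We extend his theorem from the projective envelope to the whole projective resolution, with no assumption relating $\ell$ and $n$. The universal deformation ring of $\bar\pi$ is always a ring of cyclotomic invariants, the minimal resolution of $\bar\pi$ is periodic, and we give generators and relations for $\Ext^*_G(\bar\pi,\bar\pi)$. For odd $\ell$ we also determine the integral self-extensions of the universal deformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cuspidal representations of finite linear groups enter the local Langlands correspondence through the theory of types. When the correspondence is studied integrally, their projective envelopes control the Bernstein center, and their self-extensions control the deformations of cuspidal representations of $p$-adic groups. The difficult case is that of a representation which is cuspidal but not supercuspidal.

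Let $\ell$ be a prime not dividing $q$ and put $G=\GL_n(\F_q)$. Let $k$ be a finite field of characteristic $\ell$ containing the $\ell$-regular $|G|$th roots of unity, and put $\O=\W(k)$. An irreducible cuspidal $k[G]$-module $\bar\pi$ is attached to an $\ell$-regular element of $\F_{q^n}^\times$, whose degree $d$ over $\F_q$ is called the degree of $\bar\pi$. We assume that $d<n$, which says that $\bar\pi$ is not supercuspidal. If $e$ is the order of $q^d$ modulo $\ell$, then
$$\nu:=n/d=e\ell^a$$
for some $a\geq0$ (see III.2.5 of \cite{Vig}). We write $N$ for the $\ell$-part of $q^n-1$ and $P$ for the projective envelope of $\bar\pi$ over $\O[G]$.

Paige \cite{Paige} proved that, if $\ell>n$, then $\End(P)$ is the ring of invariants of $\O[X]/(X^N-1)$ under $X\mapsto X^{q^d}$. The ring $\End(P)$ has since been described for every $\ell$ in terms of the dual group by Helm and Moss \cite{Helm,HM}. Endomorphisms of Gelfand--Graev representations of other reductive groups are treated by Bonnaf\'e--Kessar \cite{BK}, Li--Shotton \cite{LS} and Eteve \cite{Eteve}. These results all concern endomorphisms of a single projective module. Our subject is the graded ring of endomorphisms, up to homotopy, of an entire projective resolution.

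When $\ell\nmid\nu$, as in Paige's theorem, the block of $\bar\pi$ has cyclic defect. Resolutions and deformation rings can then be read from the Brauer tree (see \cite{Green,BC}, and \cite{HelmGL2} for the $p$-adic group $\GL_2$). When $\ell\mid\nu$ the defect groups are non-abelian, and their rank is unbounded as $a$ grows. There are comparisons between extensions of $G$-modules and extensions over the $q$-Schur algebra (see \cite{Sha,Det2}), but we know of no earlier general computation of the self-extensions of $\bar\pi$.

To state the result, let $\Pi$ be the largest quotient of $P$ all of whose simple subquotients are isomorphic to $\bar\pi$. Let $\Theta$ be the set of $N$th roots of unity whose orbit under $\theta\mapsto\theta^{q^d}$ has exactly $\nu$ elements, and put
$$\Psi(X)=\prod_{\theta\in\Theta}(X-\theta),\qquad S=\O[X]/(\Psi),\qquad m=|\Theta|/\nu.$$
Let $R\subset S$ be the ring of invariants under $X\mapsto X^{q^d}$. Let $(e_1,\dots,e_s)$ consist of $a$ copies of $\ell$, followed by $e$ if $e>1$. Put $n_i=e_1\cdots e_i$, so that $n_0=1$ and $n_s=\nu$, and define
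$$A=k[x_1,\dots,x_s,c]/(x_1^{e_1},\dots,x_s^{e_s}),\qquad \deg x_i=2n_{i-1},\quad\deg c=2\nu.$$

\begin{thm*} Let $\ell$ be any prime not dividing $q$.
\begin{enumerate}
\item We have $\End_{\O[G]}(\Pi)\cong R$. The module $\Pi$ is free over $R$ and is the universal deformation of $\bar\pi$. If $\ell\nmid\nu$, then $\End_{\O[G]}(P)$ is the ring of invariants of $\O[X]/(X^N-1)$ under $X\mapsto X^{q^d}$.
\item The minimal projective resolution of $\bar\pi$ over $k[G]$ is periodic, of period exactly $2\nu$. The algebra $\Ext^*_{k[G]}(\bar\pi,\bar\pi)$ is commutative and is isomorphic to
$$\begin{cases}
A[\epsilon]/(\epsilon^2)&\text{if }m\geq3,\\
A[\epsilon]/(\epsilon^2-x_1)&\text{if }m=2,\\
A[\lambda]/(x_1,\lambda^2)&\text{if }m=1,
\end{cases}$$
where $\deg\epsilon=1$ and $\deg\lambda=2e_1-1$.
\item The $R$-module $\Ext^i_{\O[G]}(\Pi,\Pi)$ is zero for odd $i$ and cyclic for even $i$. Suppose that $\ell\mid\nu$ and, if $\ell=2$, that $q^d\equiv1\pmod 4$. Then $R$ is a discrete valuation ring. If $\varpi$ is a uniformizer and $\mf d$ is the different of $R/\O$, then for $j>0$
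$$\Ext^{2j}_{\O[G]}(\Pi,\Pi)\cong\begin{cases}
R/jR&\text{if }\ell^a\nmid j,\\
R/N\varpi^{-1}\mf d^{-1}&\text{if }\ell^a\mid j\text{ and }\nu\nmid j,\\
R/N\mf d^{-1}&\text{if }\nu\mid j.
\end{cases}$$
\end{enumerate}
\end{thm*}

Part (1) is the statement in degree zero, and it contains Paige's theorem. The ring $R$ is a quotient of the ring described by Helm and Moss, though we do not use their work. The main new assertions are (2) and (3). Parts (1) and (2) hold without restriction. In (3), we have not determined the annihilators of the cyclic modules when $\ell=2$ and $q^d\equiv3\pmod4$.

The central observation is that, modulo parabolically induced representations, the cohomology of the Coxeter variety of $G$ is that of a projective space, which splits equivariantly. In Sections \ref{S:Cox} and \ref{S:Ext} we combine this with a computation over the $q$-Schur algebra to prove (1) and (2). In Section \ref{S:Int} we finish the proof of (3), using a Herbrand quotient and a comparison with the Mac Lane cohomology of a number ring. Section \ref{S:padic} gives the consequence for $p$-adic groups.

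\section{The Cuspidal Quotient of the Projective Envelope}\label{S:Quot}

We begin with the reduction used in Theorem 2.2 of \cite{Paige}, which does not need $\ell>n$. By Theorem B$'$ of \cite{BR}, followed by a twist, the sum of blocks of $\O[G]$ attached to the parameter of $\bar\pi$ is Morita equivalent to the sum of the unipotent blocks of $\O[\GL_\nu(\F_{q^d})]$. Under this equivalence $\bar\pi$ goes to the cuspidal module attached to $1$. Our theorem is invariant under Morita equivalence. We therefore assume, through Section \ref{S:Int}, that $\bar\pi$ is attached to $1$. Thus
$$d=1,\qquad n=\nu=eb\geq2,\qquad\text{where } b=\ell^a.$$

Let $K$ be the fraction field of $\O$. Let $T=\F_{q^n}^\times\subset G$, and let $D$ be its Sylow $\ell$-subgroup. We fix a generator $X$ of $D$ and identify a character of $T$ of $\ell$-power order with its value on $X$. We use the following standard facts (see \cite{DJ} and Chapter III of \cite{Vig}).
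\begin{itemize}
\item The module $\bar\pi$ is absolutely irreducible, and it is a composition factor of the permutation module on complete flags.
\item The module $P$ is a summand of the Gelfand--Graev module, and $P\otimes\bar K$ is the multiplicity free sum of the generic representations attached to classes of $\ell$-elements. In particular $\End(P)$ is commutative.
\item The cuspidal summands of $P\otimes\bar K$ are the $m$ representations $\pi_\theta=(-1)^{n-1}R_T^G(\theta)$, with $\theta$ running over the $q$-orbits in $\Theta$. Each has reduction $\bar\pi$ and dimension $\prod_{0<i<n}(q^i-1)$.
\end{itemize}

Let $\mc C$ be the category of finitely generated $\O[G]$-modules whose only simple subquotient is $\bar\pi$. We call a module \emph{induced} if it is parabolically induced from a proper Levi subgroup. Unipotent radicals have order prime to $\ell$, so Shapiro's lemma gives
\begin{equation}\label{Vanish}
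\Ext^*_G(V,W)=0\quad\text{and}\quad W\Lt_{\O[G]}V=0
\end{equation}
for $V\in\mc C$ and $W$ induced. The first equality holds over $\O$ and, for $k[G]$-modules, over $k$.

\begin{lem}\label{Basic} Put $R'=\End_{\O[G]}(\Pi)$. Then $R'$ is a quotient of $\End(P)$, and $\Pi\otimes\bar K=\bigoplus\pi_\theta$. An exact $\O$-linear functor from $\mc C$ to finitely generated $\O$-modules takes $\Pi$ to a free $R'$-module. Moreover, $\Pi$ is the universal deformation of $\bar\pi$, with deformation ring $R'$.
\end{lem}

\begin{proof} Let $\bar A$ be the quotient of $\O[G]$ by the ideal generated by the primitive idempotents that kill $\bar\pi$. Then $\mc C$ is the category of finitely generated $\bar A$-modules and $\Pi=\bar A\otimes_{\O[G]}P$. Hence $R'$ is a quotient of $\End(P)$, so it is local and commutative. A summand of $P\otimes\bar K$ survives in $\Pi\otimes\bar K$ exactly when its reduction involves only $\bar\pi$, that is, when it is cuspidal.

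Since $\bar\pi$ is the only simple $\bar A$-module, $\bar A$ is a matrix algebra over $R'$, and $\Pi$ is its module of columns. An exact functor $\Phi$ satisfies $\Phi(\Pi\otimes_{R'}-)=\Phi(\Pi)\otimes_{R'}-$. Thus $\Phi(\Pi)$ is flat, and therefore free. Finally, a deformation of $\bar\pi$ over an Artinian ring factors through $\bar A$. After a change of basis it respects matrix units, so it comes from a unique homomorphism out of $R'$.
\end{proof}

\section{Extensions over the $q$-Schur Algebra}\label{S:Schur}

The method of this section is that of Franjou--Lannes--Schwartz \cite{FLS} and Friedlander--Suslin \cite{FS}. Quantum de Rham complexes were applied to such computations by Deturck \cite{Det1}. We claim no originality here, but we give the argument because we need it for every $e$. The following lemma will be used twice.

\begin{lem}\label{SS} Let $\Phi$ be an exact $k$-linear functor between the module categories of two finite dimensional $k$-algebras. Let $L$ be a simple module whose injective hull $J$ has $\End(J)=k$. Suppose that $\Ext^*(\Phi L,\Phi J')=0$ for all indecomposable injectives $J'\not\cong J$. Then there is a spectral sequence of left $\Ext^*(L,L)$-modules
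$$E_2^{ij}=\Ext^i(L,L)\otimes\Ext^j(\Phi L,\Phi J)\Longrightarrow\Ext^{i+j}(\Phi L,\Phi L),$$
whose edge map to $E_2^{0,*}$ is induced by $L\to J$.
\end{lem}

\begin{proof} Let $I^\bullet$ be a minimal injective resolution of $L$. The hypotheses give $\Ext^j(\Phi L,\Phi I)=\Hom(L,I)\otimes\Ext^j(\Phi L,\Phi J)$, naturally in the injective module $I$. We take the spectral sequence of the complex $\Phi I^\bullet$. A class in $\Ext^i(L,L)$ acts on it through a chain map $I^\bullet\to I^\bullet[i]$.
\end{proof}

Let $E$ have basis $t_1,\dots,t_n$ over $k$. The Hecke algebra acts on $E^{\otimes j}$ by operators $\mathsf T_1,\dots,\mathsf T_{j-1}$, given on adjacent factors by
$$\mathsf T(t_i\otimes t_{i'})=\begin{cases}q\,t_{i'}\otimes t_i&\text{if }i\leq i',\\ t_{i'}\otimes t_i+(q-1)\,t_i\otimes t_{i'}&\text{if }i>i'.\end{cases}$$
The commutant is the $q$-Schur algebra. Its modules form the category $\Pol_j$ of polynomial representations of degree $j$ of the quantum general linear group of \cite{DD}. The quotient of the tensor algebra by the ideal generated by the image of $\mathsf T-q$ is the ordinary polynomial ring $\Sym=k[t_1,\dots,t_n]$. Using the kernel of $\mathsf T-q$ instead gives the exterior algebra $\Lambda$, in which $t_i\wedge t_i=0$ and $t_i\wedge t_{i'}=-q\,t_{i'}\wedge t_i$ for $i<i'$. We recall three known results.
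\begin{itemize}
\item For $j\leq n$, the category $\Pol_j$ has finite global dimension. Its indecomposable injectives are the indecomposable summands of the modules $\Sym^\alpha=\bigotimes_i\Sym^{\alpha_i}$, and $\Hom(V,\Sym^\alpha)$ has the dimension of the $\alpha$-weight space of $V$. If $e>1$, the quantum Frobenius gives an exact tensor functor $V\mapsto V^F$ on polynomial representations of the ordinary group $\GL_n$. It preserves simplicity and multiplies weights by $e$. (See \cite{Don}, especially 2.1 and 3.2.)
\item Let $\bar E$ be the natural module of the ordinary group, and let $\bar E^{(a)}$ be its $a$th Frobenius twist. Among polynomial representations, its Ext algebra is $B_0=k[x_1,\dots,x_a]/(x_1^\ell,\dots,x_a^\ell)$, with $\deg x_i=2\ell^{i-1}$ (Theorem 4.10 of \cite{FS}).
\item For $j\leq n$ there is an equivalence $\beta$ from $\Pol_j$ to the modules over a quotient algebra of $k[\GL_j(\F_q)]$. These equivalences take tensor product to parabolic induction, and $\Lambda^j$ to the trivial module (Sections 3.5 and 4.2 of \cite{BDK}).
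\end{itemize}

Put $L=(\bar E^{(a)})^F$, where $F$ is omitted if $e=1$. This is the simple module of highest weight $(n,0,\dots,0)$, and its weights are the permutations of that weight. Its injective hull is $\Sym^n$, which has endomorphism ring $k$ and contains $L$ just once as a composition factor. Moreover, $L$ has no nonzero map to $\Sym^\alpha$ if $\alpha$ has two nonzero parts. By tensoring injective resolutions we obtain
\begin{equation}\label{Pira}
\Ext^*(L,V\otimes W)=0\quad\text{if $V$ and $W$ have positive degrees.}
\end{equation}
The module $\bar\pi$ is a composition factor of $\beta(E^{\otimes n})$ that embeds in no induced module. Hence $\bar\pi=\beta L$.

The bar complex of the polynomial ring gives an exact sequence in $\Pol_n$,
\begin{equation}\label{Bar}
0\to\Lambda^n\to E^{\otimes n}\to\cdots\to\bigoplus_{0<i<n}\Sym^i\otimes\Sym^{n-i}\to\Sym^n\to0.
\end{equation}
Here the left-hand term is identified by its single weight $(1,\dots,1)$. The $n-1$ inner terms are sums of tensor products as in \eqref{Pira}. There is a similar sequence from $\Lambda^b\bar E$ to $\Sym^b\bar E$.

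\begin{pro}\label{SchurExt} The algebra $B=\Ext^*_{\Pol_n}(L,L)$ contains elements $x_1,\dots,x_s$, with $\deg x_i=2n_{i-1}$ and $x_i^{e_i}=0$, such that $x_1,\dots,x_a$ commute and the monomials $x_1^{j_1}\cdots x_s^{j_s}$ with $0\leq j_i<e_i$ form a basis. In particular, $B$ has dimension one in degrees $0,2,\dots,2n-2$ and vanishes in all other degrees.
\end{pro}

\begin{proof} If $e=1$ then $B=B_0$, so assume that $e>1$. The operator
$$1+\mathsf T_{j-1}+\mathsf T_{j-1}\mathsf T_{j-2}+\cdots+\mathsf T_{j-1}\cdots\mathsf T_1$$
is a sum over minimal coset representatives, so it induces a morphism $\Sym^j\to\Sym^{j-1}\otimes E$. Following it by exterior multiplication, we obtain morphisms $\mathrm d:\Omega^i_j\to\Omega^{i+1}_j$, where $\Omega_j^i=\Sym^{j-i}\otimes\Lambda^i$. Evaluation on tensors with increasing indices gives
$$\mathrm d(t^\alpha\otimes\omega)=\sum_iq^{\alpha_{i+1}+\cdots+\alpha_n}\,\frac{q^{\alpha_i}-1}{q-1}\,(t^\alpha/t_i)\otimes(t_i\wedge\omega),$$
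and this formula shows that $\mathrm d^2=0$.

Consider the subcomplex of a given weight $\gamma$. If $e\nmid\gamma_i$ for some $i$, the component of $\mathrm d$ that inserts $t_i$ in the exterior factor exhibits this subcomplex as the cone of an isomorphism. If $e$ divides every $\gamma_i$, then $\mathrm d=0$ on it. Thus $H^i(\Omega_j)$ has as a basis the monomials whose weights are divisible by $e$.

Multiplication by $k[t_1^e,\dots,t_n^e]$ commutes with $\mathrm d$, and the span of the $t_i^e$ is the simple module $\bar E^F$. Comparing bases, we find that
$$H^i(\Omega_n)\cong(\Sym^{b-i}\bar E)^F\otimes H^i(\Omega_{ei})\qquad(0\leq i\leq b),$$
and that $H^i(\Omega_n)=0$ for $i>b$. The module $H^b(\Omega_n)$ has the character of the simple module $(\Lambda^b\bar E)^F$, so it is isomorphic to it.

By \eqref{Pira} and \eqref{Bar}, $\Ext^*(L,\Lambda^n)$ is $k$ in degree $n-1$. Hence the hyper-Ext groups $\Ext^i(L,\Omega_n)$ vanish unless $i=0$ or $i=2n-1$. Put $V^*=\Ext^*(L,(\Sym^b\bar E)^F)$. By \eqref{Pira}, the only cohomology modules of $\Omega_n$ that contribute are $H^0$ and $H^b$, and the classical bar complex gives $\Ext^i(L,H^b)=V^{i-b+1}$. We obtain an exact sequence of right $B$-modules
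$$\cdots\to\Ext^{i-1}(L,\Omega_n)\to V^{i-2b}\xrightarrow{\ \partial\ }V^i\to\Ext^i(L,\Omega_n)\to\cdots.$$
Thus $\partial$ is bijective for $0<i<2n-1$ and for $i>2n$. The space $V^0$ is spanned by the inclusion $v_0$, and $V^i=0$ for large $i$. It follows that $v_0,\partial v_0,\dots,\partial^{e-1}v_0$ is a basis of $V^*$.

Now apply Lemma \ref{SS} to the Frobenius functor and the module $\bar E^{(a)}$. The $E_2$ term $B_0\otimes V^*$ lies in even degrees, so the spectral sequence degenerates. Hence there is $x_s\in B^{2b}$ with $v_0x_s=\partial v_0$. Then $v_0x_s^j=\partial^jv_0$, so $B$ is a free left $B_0$-module on $1,x_s,\dots,x_s^{e-1}$. Finally, $x_s^e$ lies in $B^{2n}=0$.
\end{proof}

\section{The Coxeter Variety and the Ring of Invariants}\label{S:Cox}

We work with varieties over $\bar\F_q$. Let $\mathbf V\subset\mathbb A^n$ be the set of vectors whose coordinates are linearly independent over $\F_q$, and let $\mathbf X\subset\mathbb P^{n-1}$ be its image. Let $\mathbf Y\subset\mathbf V$ be defined by $\det\big(v_i^{q^{j-1}}\big)^{q-1}=(-1)^{n-1}$. Then $\mathbf Y\to\mathbf X$ is the $T$-torsor whose cohomology defines $R_T^G$ (see 2.2 of \cite{DL}). These three varieties are smooth and affine, and $G$ acts freely on $\mathbf V$ and on $\mathbf Y$. We use the complexes $\RG_c$ as in \cite{BR,BR2}, where their modular theory is developed.

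Let $\mc K$ be the summand of $\RG_c(\mathbf Y,\O)[n-1]$ on which the $\ell$-regular part of $T$ acts trivially. It is a complex of $\O[G\times D]$-modules, perfect over $\O[G]$ and over $\O[D]$, and $\mc K\Lt_{\O[D]}\O=\RG_c(\mathbf X,\O)[n-1]$. For $V\in\mc C$, put
$$M(V)=\mc K\Lt_{\O[G]}V.$$

If $V\in\mc C$ is killed by $\ell$, then applying $\beta$ to \eqref{Bar} and using \eqref{Vanish} gives
\begin{equation}\label{Shift}
H_{j+n-1}(G,V)^*=\Ext_{k[G]}^{j+n-1}(V,k)\cong\Ext^j_{k[G]}(V,\beta\Sym^n)\qquad(j\in\Z).
\end{equation}
When $V=\bar\pi$, we denote this space by $U^j$.

\begin{pro}\label{Split} For $V\in\mc C$, the complex $M(V)$ has cohomology only in degree $0$. Thus $M$ is an exact functor from $\mc C$ to $\O[D]$-modules. Naturally in $V$, we have
$$H_j(D,M(V))\cong\bigoplus_{i=0}^{n-1}H_{j+n-1-2i}(G,V).$$
\end{pro}

\begin{proof} Stratify $\mathbb P^{n-1}\setminus\mathbf X$ by the dimension of the smallest rational subspace containing a point. Each stratum is induced from a variety for a maximal parabolic subgroup, on which the unipotent radical acts trivially. Its cohomology modules are therefore induced. By \eqref{Vanish},
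$$\RG_c(\mathbf X,\O)\Lt_{\O[G]}V\cong\RG(\mathbb P^{n-1},\O)\Lt_{\O[G]}V.$$
The tautological line bundle is $G$-equivariant. The powers of its equivariant Chern class give an isomorphism $\RG(\mathbb P^{n-1},\O)\cong\bigoplus_{i=0}^{n-1}\O[-2i]$ in the derived category of $\O[G]$-modules. This proves the displayed formula, with hyperhomology on the left.

The complex $M(\bar\pi)[1-n]$ is the compactly supported cohomology of a local system on $\mathbf Y/G$, which is smooth and affine of dimension $n-1$. Hence $M(\bar\pi)$ has no cohomology in negative degrees. Its top cohomology has nonzero $D$-coinvariants, because $D$ is an $\ell$-group. By the formula and \eqref{Shift}, $H_j(D,M(\bar\pi))=0$ for $j<0$, so the top degree is $0$. The assertion follows for modules of finite length by d\'evissage, for lattices by reduction modulo $\ell$, and then for all $V$.
\end{proof}

\begin{cor}\label{Cyclic} The module $M(\Pi)$ is cyclic over $\O[D]$ and free of rank $n$ over $R'$, and $M(\Pi)\otimes\bar K=\bigoplus_{\theta\in\Theta}\theta$. For $j\geq0$, the space $U^j$ has dimension one if $j\equiv0,1\pmod{2n}$ and is zero otherwise.
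\end{cor}

\begin{proof} By the orthogonality relations of \cite{DL}, each $\pi_\theta$ contributes to $M(\Pi)\otimes\bar K$ the characters in one $q$-orbit in $\Theta$, and distinct $\pi_\theta$ give distinct orbits. Lemma \ref{Basic} shows that $M(\Pi)$ is free over $R'$, and its rank must be $|\Theta|/m=n$.

By Proposition \ref{Split} and \eqref{Shift}, the $D$-coinvariants of $M(\Pi)/\ell$ are dual to $\Hom_G(\Pi/\ell,\beta\Sym^n)$. This is a subspace of $\Hom_G(P,\beta\Sym^n)$, which has dimension one because $L$ occurs once in $\Sym^n$. Hence $M(\Pi)$ is cyclic.

It follows that $M(\bar\pi)$ is a cyclic $k[D]$-module of dimension $n$. Since $n$ is the order of $q$ modulo $N$, we have $n<N$. Therefore $H_j(D,M(\bar\pi))$ has dimension one for all $j\geq0$. Proposition \ref{Split} now reads
$$\frac1{1-t}=\frac{1-t^{2n}}{1-t^2}\sum_j(\dim U^j)\,t^j,$$
which gives the last assertion.
\end{proof}

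Restriction to the origin is a map $\O[-2n]\cong\RG_c(\mathbb A^n,\O)\to\O$. It defines an Euler class $c\in H^{2n}(G,\O)$, which acts centrally on all extension groups of $G$-modules.

\begin{lem}\label{Euler} Multiplication by $c$ is a bijection $U^j\to U^{j+2n}$ for $j\geq0$.
\end{lem}

\begin{proof} The fiber of $c$ is $\RG_c(\mathbb A^n\setminus\{0\},\O)$. After applying $-\Lt_{\O[G]}\bar\pi$, we may replace $\mathbb A^n\setminus\{0\}$ by $\mathbf V$, as in the proof of Proposition \ref{Split}. Since $\mathbf V/G$ is smooth and affine, the resulting complex lies in degrees at least $n\geq2$. Hence $c:H_{i+2n}(G,\bar\pi)\to H_i(G,\bar\pi)$ is bijective for $i\geq0$. The lemma follows from \eqref{Shift}.
\end{proof}

Thus $U^*$ is free over $k[c]$ on classes $u_0$ and $u_1$ of degrees $0$ and $1$. Put $\mc E=\Ext^*_{k[G]}(\bar\pi,\bar\pi)$. Lemma \ref{SS}, applied to $\beta$, gives a spectral sequence of left $B[c]$-modules
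\begin{equation}\label{MainSS}
E_2=B[c]\,u_0\oplus B[c]\,u_1\Longrightarrow\mc E.
\end{equation}
By Proposition \ref{SchurExt}, the $E_2$ term has dimension one in each total degree $i\geq 0$. Hence $\dim\mc E^i\leq1$ for all $i$.

\begin{thm}\label{Inv} We have $R'\cong R$. Moreover, $R\cong\O[z]/(\mu)$ for a monic polynomial $\mu\equiv z^m\pmod\ell$.
\end{thm}

\begin{proof} A universal deformation ring is a quotient of a power series ring over $\O$ in $\dim\mc E^1$ variables by at most $\dim\mc E^2$ relations (see Section 2 of \cite{Bockle}). The ring $R'$ is finite over $\O$, of rank $m\geq1$. By Weierstrass preparation it has the stated form $\O[z]/(\mu)$, and in particular it is torsion free.

By Corollary \ref{Cyclic}, $M(\Pi)$ is then torsion free, so it is isomorphic to $S$ as an $\O[D]$-module. Hence $R'$ embeds in $\End_D(S)=S$. Since $S$ is free over the local ring $R'$, the quotient $S/R'$ is torsion free. Finally, $R'\otimes\bar K$ consists of the functions on $\Theta$ that are constant on $q$-orbits. Therefore $R'=S\cap(R'\otimes K)=R$.
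\end{proof}

We can now recover Paige's theorem, which completes the proof of part (1).

\begin{cor} If $\ell\nmid n$, then $\End(P)$ is the ring of $q$-invariants of $\O[X]/(X^N-1)$.
\end{cor}

\begin{proof} Here $n=e$ and $\Psi=(X^N-1)/(X-1)$, and $N$ is the $\ell$-part of $|G|$. Also $P\otimes\bar K$ is the sum of $\Pi\otimes\bar K$ and the Steinberg representation. Thus $\End(P)\subset\O\times R$, and it surjects onto $R$. It contains $(N,0)$, because $N$ times the Steinberg idempotent lies in $\O[G]$.

Let $\St$ be the top reduced homology of the Tits building over $\O$. The chain complex of the building, together with \eqref{Vanish} and Proposition \ref{Split}, gives $R$-linear isomorphisms
$$\St\otimes_{\O[G]}\Pi\cong H_{n-1}(G,\Pi)\cong S/(X-1)=\O/N.$$
This module is a quotient of $\St\otimes_{\O[G]}P\cong\O$, on which $\End(P)$ acts through its first coordinate. Hence $\End(P)$ is the set of pairs $(f_0,f)$ with $f_0\equiv f(1)\pmod N$. This is the ring of invariants of $\O\times_{\O/N}S=\O[X]/(X^N-1)$.
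\end{proof}

\section{The Extension Algebra}\label{S:Ext}

The columns of \eqref{MainSS} lie in degrees $0,2,\dots,2n-2$, and its rows lie in degrees $\equiv0,1\pmod{2n}$. The only possible differential is therefore $d_2$, and it is determined by $d_2(u_1)\in kx_1u_0$. This element vanishes exactly when $\mc E^1\neq0$. By Theorem \ref{Inv}, that happens exactly when $m>1$. We obtain two cases.
\begin{itemize}
\item If $m>1$, then $\mc E$ is a free left $B[c]$-module on $1$ and a class $\epsilon$ of degree one.
\item If $m=1$ and $B$ is commutative, then $\mc E$ is a free left $B[c]/(x_1)$-module on $1$ and a class $\lambda$ of degree $2e_1-1$, represented by $x_1^{e_1-1}u_1$.
\end{itemize}
Proposition \ref{Comm} will show that $B$ is always commutative, and its proof uses only the case $m>1$. Until then, statements about $m=1$ assume that $B$ is commutative.

To find the products we lift to $R$. Put
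$$\mc H=\Ext^*_{R[G]}(\Pi,\Pi)=H^*(G,\End_R\Pi).$$
It is computed by a minimal complex of free $R$-modules of ranks $\dim\mc E^i$. After inverting $\ell$, this complex has cohomology $R[1/\ell]$, in degree $0$. Working upward from degree $0$, we see that it is the direct sum of $R$ and of complexes $R\xrightarrow{\delta_j}R$ in degrees $2j-1$ and $2j$, where $\delta_j$ is not a zero divisor. Here $j$ runs over the positive integers with $\mc E^{2j}\neq0$, and we put $\delta_j=1$ for the other $j$. Thus
\begin{equation}\label{Even}
\mc H^{2j-1}=0,\qquad\mc H^{2j}\cong R/\delta_j,\qquad\mc H^{2j}\otimes_Rk=\mc E^{2j}\qquad(j>0).
\end{equation}

For a short exact sequence of $R$-modules $W$, the connecting maps on the groups $H^*(G,\End_R\Pi\otimes_RW)$ are $\mc H$-linear on both sides. Suppose that $m>1$ and take the sequence $0\to k\to k[z]/z^2\to k\to0$. Its connecting map sends $1$ to a nonzero multiple of $\epsilon$. By \eqref{Even}, it follows that $\epsilon$ commutes with every even class of $\mc E$.

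If $a>0$ and $\ell$ is odd, then $\Theta$ is the set of primitive $N$th roots of unity, so $R$ is a discrete valuation ring. The same holds when $\ell=2$ and $q\equiv1\pmod4$. If $m=1$, then $R=\O$.

\begin{lem}\label{Bock} Suppose that $R$ is a discrete valuation ring. Let $\eta\in\mc E^{2j-1}$ be nonzero, let $g$ generate $\mc H^{2j}$, and let $h,h'\in\mc H^{2i}$. Then $gh-h'g$ has annihilator exactly $(\delta_j)$ if and only if $\eta h-h'\eta\neq0$ in $\mc E$.
\end{lem}

\begin{proof} Use the coefficient sequence $0\to R\xrightarrow{\delta_j}R\to R/\delta_j\to0$. Its connecting map $\partial$ is injective in odd degrees, by \eqref{Even}. We have $g=\partial\tilde\eta$ for a class $\tilde\eta$ reducing to a nonzero multiple of $\eta$, and so $gh-h'g=\partial(\tilde\eta h-h'\tilde\eta)$. In the minimal complex, an odd class with coefficients in $R/\delta_j$ is an element of $R/\delta_j$. It has annihilator $(\delta_j)$ exactly when its image in $k$ is nonzero.
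\end{proof}

\begin{pro}\label{Comm} The algebra $B$ is commutative, so that $B[c]=A$.
\end{pro}

\begin{proof} By Proposition \ref{SchurExt} we may assume that $a>0$ and $e>1$, and we must show that $x_s$ commutes with $x_i$ for $i\leq a$. The algebra $B$ depends only on $n$ and on the image of $q$ in $k$, and we are free to enlarge $k$. By Dirichlet's theorem we may therefore replace $q$ by a prime $q'\equiv q\pmod\ell$ with $\ell^2\mid q'^e-1$. After this change $m>1$, so $B\subset\mc E$, and $R$ is a discrete valuation ring.

We argue by induction on $i$. The class $\eta=x_1^{\ell-1}\cdots x_{i-1}^{\ell-1}\epsilon$ has degree $\deg x_i-1$, and $\eta x_s=x_s\eta\neq0$. Let $g$ and $h$ be lifts of $x_i$ and $x_s$ to $\mc H$. By Lemma \ref{Bock}, the annihilator of $gh-hg$ is strictly larger than that of $gh$. Hence $gh-hg$ does not generate the cyclic module in which both lie, and its image in $\mc E$ is zero.
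\end{proof}

\begin{thm}\label{ExtAlg} Part (2) of the main theorem holds.
\end{thm}

\begin{proof} Suppose that $m>1$. It remains only to compute $\epsilon^2$. This is the obstruction to extending a nontrivial deformation over $k[t]/t^2$ to $k[t]/t^3$. Since $R/\ell=k[z]/z^m$, it is nonzero exactly when $m=2$. In that case we rescale $x_1$ so that $x_1=\epsilon^2$.

Suppose that $m=1$. Then $\lambda^2=0$, since $2e_1$ does not divide $4e_1-2$. We must show that $\lambda$ commutes with $x_i$ for $2\leq i\leq s$. Apply Lemma \ref{Bock} with $\eta=\lambda$, with $g$ a lift of $x_2$, and with $h$ a lift of $x_i$. If $i=2$ we take $h=g$, and $gh-hg=0$ gives the claim. If $i>2$, then $hg$ is a generator because $x_ix_2\neq0$, and it has annihilator $(\delta_{e_1})$ because $x_i\lambda\neq0$. The element $gh-hg$ is not a generator, so its annihilator is larger. Hence $\lambda x_i=x_i\lambda$.

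In every case $c:\mc E^i\to\mc E^{i+2n}$ is bijective for $i\geq0$. The cone of $c:\bar\pi\to\bar\pi[2n]$ therefore has no self-extensions in large degrees. Its support variety is then trivial, so it is perfect (see Chapter 5 of \cite{Benson}). Thus $\bar\pi$ is isomorphic to its $2n$th syzygy. Any period is the degree of a non-nilpotent element of $\mc E$, so it is a multiple of $2n$.
\end{proof}

The cone of $c$ on $\Pi$ is perfect over $R[G]$, because its reduction is perfect. Hence $c$ is invertible in the Tate cohomology ring
$$\hH_Q=\widehat H^*(Q,\End_R\Pi)$$
of every subgroup $Q\subset G$. The norm of $f\in\End_R\Pi$ under $G$ is the scalar $|G|\,\mathrm{trace}(f)/\dim\bar\pi$, and the $\ell$-part of $|G|/\dim\bar\pi$ is $N$. Therefore
\begin{equation}\label{Top}
\mc H^{2n}\cong\hH^0_G=R/N.
\end{equation}

We next pass from $R[G]$ to $\O[G]$. This proves the first sentence of part (3).

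\begin{pro}\label{OverO} For $j>0$, the element $\mu'(z)$ divides $\delta_j$, and
$$\Ext^{2j-1}_{\O[G]}(\Pi,\Pi)=0,\qquad\Ext^{2j}_{\O[G]}(\Pi,\Pi)\cong R/\big(\delta_j/\mu'(z)\big).$$
\end{pro}

\begin{proof} We may assume that $m>1$. Put $\tilde R=R\otimes_\O R=\O[z,z']/(\mu(z),\mu(z'))$. Since $\Hom_\O(R,\O)\cong R$, the module $\End_\O\Pi$ is free over $\tilde R$, and its quotient by $z-z'$ is isomorphic to $\End_R\Pi$. Its cohomology is therefore computed by a complex with one copy of $\tilde R$ in each degree $i\geq0$, whose differentials satisfy $d^{2j}\equiv0$ and $d^{2j-1}\equiv\delta_j$ modulo $z-z'$.

Write $d^{2j}=f_j\cdot(z-z')$. Modulo $(\ell,z',z^2)$, the complex computes $\Ext^*_{k[G]}(\bar\pi,\Pi\otimes_Rk[z]/z^2)$. The image of $f_j$ in $k$ thus represents the connecting map $\mc E^{2j}\to\mc E^{2j+1}$, which is multiplication by $\epsilon$ up to a nonzero scalar. This map is nonzero, so $f_j$ is a unit.

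The elements $z-z'$ and $\Delta=(\mu(z)-\mu(z'))/(z-z')$ generate each other's annihilators in $\tilde R$, and $\tilde R\Delta\cong R$. Since $d^{2j}d^{2j-1}=0$, we have $d^{2j-1}=\delta_j'\Delta$ with $\delta'_j\in R$. Setting $z'=z$ gives $\delta_j=\delta_j'\mu'(z)$. As $\delta'_j$ is not a zero divisor, the cohomology is as stated.
\end{proof}

\section{The Integral Extension Groups}\label{S:Int}

In this section we assume that $a>0$, and that $q\equiv1\pmod4$ if $\ell=2$. Let $v$ be the valuation with $v(\ell)=1$, and put $r=v(q^e-1)$. Then $N=\ell^{r+a}$, and $S=\O[\theta]$ for a primitive $N$th root of unity $\theta$. The ring $\O[\theta^b]$ is a tamely ramified extension of $R$ of degree $e$. Hence $em=\ell^{r-1}(\ell-1)$ and $v(\varpi)=1/m$. The usual formulas for differents give
\begin{equation}\label{Diff}
v(\mf d)=r-\frac1{\ell-1}-\frac{e-1}{em},\qquad v(\mf d_{S/R})=a+\frac{e-1}{em}.
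\end{equation}
Since $\mf d=(\mu'(z))$, Proposition \ref{OverO} reduces our task to finding the numbers $v(\delta_j)$. Put $x_{s+1}=c$. For $0\leq i\leq s$, put $\alpha_i=v(\delta_{n_i})$ and let $g_i\in\mc H^{2n_i}$ be a lift of the image of $x_{i+1}$ in $\mc E$. The element $g_i$ generates $\mc H^{2n_i}$.

\begin{lem}\label{Levels} We have $\alpha_0=v(\mf d)$ and $\alpha_s=v(N)$. If $i$ is the largest index with $n_i\mid j$, then $v(\delta_j)=\alpha_i$. For $i<s$ we have $g_i^{e_{i+1}}=\kappa_ig_{i+1}$, where $v(\kappa_i)=\alpha_{i+1}-\alpha_i>0$.
\end{lem}

\begin{proof} The value of $\alpha_s$ is \eqref{Top}. By universality, $H^1(G,\End_R\Pi\otimes_RW)=\mathrm{Der}_\O(R,W)$ for every torsion $R$-module $W$. Taking $W=R[1/\ell]/R$, we obtain
\begin{equation}\label{Der}
\mc H^2\cong\mathrm{Der}_\O(R,R[1/\ell]/R)\cong R/\mf d.
\end{equation}

If $m=1$ and $i=0$, the remaining claims hold because $\mc H^{2j}=0$ exactly when $n_1\nmid j$. Otherwise, let $\eta\in\mc E^{2n_i-1}$ be nonzero. By Theorem \ref{ExtAlg}, $\eta$ has nonzero product with every nonzero monomial in $x_{i+1},\dots,x_{s+1}$. If $h\in\mc H$ lifts such a monomial, then $g_ih$ has annihilator $(\delta_{n_i})$ by Lemma \ref{Bock}.

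For $j$ as in the statement, the nonzero monomial of degree $2j$ involves $x_{i+1}$ and no earlier variable. We can thus choose $h$ so that $g_ih$ generates $\mc H^{2j}$, and this gives $v(\delta_j)=\alpha_i$. Taking $h=g_i^{e_{i+1}-1}$ instead shows that $g_i^{e_{i+1}}$ has annihilator $(\delta_{n_i})$. This element is not a generator, since $x_{i+1}^{e_{i+1}}=0$. The last claim follows.
\end{proof}

The Coxeter variety determines the average of the $v(\delta_j)$. Put
$$\tau=v(N)-v(\mf d_{S/R})=\alpha_0+\frac1{\ell-1}.$$

\begin{pro}\label{Herbrand} We have $\sum_{j=1}^nv(\delta_j)=n\tau$.
\end{pro}

\begin{proof} Put $\Pi_S=\Pi\otimes_RS$, and normalize lengths so that $S/x$ has length $v(x)$. For a bounded complex $W$ of finitely generated $S[G]$-modules, define
$$h(W)=\sum_{i=i_0}^{i_0+2n-1}(-1)^i\,\mathrm{length}\,H_i(G,W\otimes_S\Pi_S),\qquad i_0\gg0.$$
In large degrees $c$ acts bijectively on these groups, compatibly with long exact sequences. Hence $h$ is well defined and additive in triangles. In particular, it vanishes on the reduction of any lattice. The decomposition map is surjective (Theorem 33 of \cite{Serre}), so $h$ vanishes on all modules of finite length. Thus $h(W)$ depends only on the virtual character of $W[1/\ell]$.

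For the dual lattice $\Pi_S^\vee$, periodicity of Tate cohomology gives
$$h(\Pi_S^\vee)=-\sum_{j=1}^nv(\delta_j).$$
Now let $W=\mc K\Lt_{\O[D]}S$, where $X$ acts on $S$ by $\theta$. Its character is irreducible by \cite{DL}. We have
$$H_i(G,W\otimes_S\Pi_S)=\mathrm{Tor}_i^{S[D]}\big(M(\Pi_S),S\big),\qquad M(\Pi_S)=S\otimes_RS=S[X]/(f),$$
where $f=\prod_{0\leq i<n}(X-\theta^{q^i})$. For $i=0$ this group has rank one, so $W$ has the same character as $\Pi_S^\vee$.

We compute the other groups with the periodic resolution whose maps are $X-\theta$ and $(X^N-1)/(X-\theta)$. The cokernel of $X-\theta$ on $S[X]/(f)$ is torsion free, so the groups vanish for even $i>0$. The kernel of $X-\theta$ is free on $f/(X-\theta)$. On this kernel $(X^N-1)/f$ acts by $N/(\theta f'(\theta))$. Hence for odd $i$ the group has length $v(N)-v(f'(\theta))=\tau$. Thus $h(W)=-n\tau$.
\end{proof}

For $0\leq i\leq s$, put $w_i=n_i\tau-\sum_{j=1}^{n_i}v(\delta_j)$. Lemma \ref{Levels} and Proposition \ref{Herbrand} give
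\begin{equation}\label{Rec}
w_0=\frac1{\ell-1},\qquad w_s=0,\qquad\alpha_{i+1}-\alpha_i=e_{i+1}w_i-w_{i+1}.
\end{equation}
By descending induction, $w_i>0$ for $i<s$. Summing the last relation over $i$ and using \eqref{Diff}, we obtain
\begin{equation}\label{Sum}
(\ell-1)(w_0+\cdots+w_{a-1})+(e-1)w_a=a+\frac{e-1}{em}.
\end{equation}
The next two propositions bound the terms on the left.

\begin{pro}\label{MacLane} If $m>1$, then $w_i\leq1/(\ell-1)$ for $i<a$.
\end{pro}

\begin{proof} Let $F$ be the fixed field of $\theta\mapsto\theta^q$ in $\Q(\theta)$, and let $\mf o$ be its ring of integers. Then $\mf o\otimes_\Z\O=R$. The character of $\Pi$ has values in $F$, and all Schur indices of $G$ are $1$ (see 12.6 of \cite{Zel}). Since $\bar\pi$ is irreducible, stable $R$-lattices in $\Pi[1/\ell]$ are homothetic. Hence $\Pi\cong\Pi_0\otimes_{\mf o}R$ for an $\mf o[G]$-lattice $\Pi_0$.

Consider the category of all functors from finitely generated projective $\mf o$-modules to $\mf o$-modules, and let $I$ be the inclusion functor. The Mac Lane cohomology ring $\mathrm{HML}^*(\mf o)$ is $\Ext^*(I,I)$ in this category \cite{JP}. Efimov, building on the additive computation of Lindenstrauss and Madsen \cite{LM}, proved that this ring is the divided power algebra $\bigoplus_j\mf o\gamma_j$, with $\deg\gamma_j=2j$, modulo the ideal generated by $\mf d_{F/\Q}\gamma_1$ (Theorem 1.5 of \cite{Efimov}). Evaluating a functor on $\Pi_0$ and tensoring with $R$ is exact. It gives a homomorphism of graded $\mf o$-algebras
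$$\phi:\mathrm{HML}^*(\mf o)\to\mc H.$$

A derivation $\mf o\to F/\mf o$ defines a bimodule extension of $\mf o$ by $F/\mf o$, hence an extension of $I$ by $I\otimes F/\mf o$, and hence a class in $\mathrm{HML}^2(\mf o)$. Its image under $\phi$ is the class attached to the same derivation in \eqref{Der}. These derivations span $\mathrm{Der}_\O(R,R[1/\ell]/R)$ over $R$. Therefore $\phi(\gamma_1)$ generates $\mc H^2$.

Write $\phi(\gamma_{\ell^i})=f_ig_i$ with $f_i\in R$. It suffices to prove that
$$v(f_i)=\frac1{\ell-1}-w_i\qquad(0\leq i<a).$$
We have just proved this for $i=0$. Assume it up to $i$, where $i+1<a$. Since $\gamma_{\ell^i}^\ell$ is $\ell\gamma_{\ell^{i+1}}$ times an integer prime to $\ell$, the element $f_i^\ell\kappa_i$ is a unit multiple of $\ell f_{i+1}$ in $R/\delta_{n_{i+1}}$. If $\ell v(f_i)<\alpha_i$, this element is nonzero, and \eqref{Rec} gives
$$1+v(f_{i+1})=\ell v(f_i)+\alpha_{i+1}-\alpha_i=\frac\ell{\ell-1}-w_{i+1},$$
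as required.

It remains to check that $\ell v(f_i)<\alpha_i$. We have $\alpha_0\geq1/(\ell-1)$. Indeed, $\alpha_0\geq(m-1)/m\geq1/2$ if $\ell$ is odd, and $\alpha_0=r-1\geq1$ if $\ell=2$. This settles the case $i=0$, and the displayed equality for $i=0$ gives $\alpha_1\geq\alpha_0+1$. For $i\geq1$ we thus have $\alpha_i\geq\ell/(\ell-1)$. This exceeds $\ell v(f_i)$, because $w_i>0$.
\end{proof}

For the last term of \eqref{Sum} we pass to the normalizer of a subgroup of order $\ell$. The idea of passing to the stabilizer of a line in the support variety is due to Benson \cite{Benson2}.

\begin{pro}\label{Local} If $m>1$ and $e>1$, then $w_a\leq1/(em)$.
\end{pro}

\begin{proof} By \eqref{Rec}, $ew_a=v(\kappa_a)$. It therefore suffices to find $y\in\mc H^{2b}$ such that $y^e$ is a unit multiple of $\varpi c$.

Let $H=\GL_b(\F_{q^e})$, with $T\subset H\subset G$. Let $Z$ be the Sylow $\ell$-subgroup of the center of $H$, and let $C\subset Z$ have order $\ell$. The normalizer of $C$ in $G$ is $H'=H\rtimes\langle\sigma\rangle$, where $\sigma$ has order $e$ and acts on $Z$ by the $q$th power. Let $\chi$ be the character of $\Pi$ over $R$. For a suitable faithful character $\zeta$ of $Z$, the cuspidal character formula (see \cite{DJ}) gives
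\begin{equation}\label{Char}
\chi(t)=\pm\prod_{0<i<b}(q^{ei}-1)\cdot\sum_{0\leq i<e}\zeta(t)^{q^i}\qquad(1\neq t\in Z).
\end{equation}
The sum is congruent to $e$ modulo $\varpi$, so $\chi(t)\neq0$. Hence $\Pi$ is not projective over $Z$. As $Z$ is cyclic, neither $\Pi$ nor $\bar\pi$ is projective over $C$.

We use the theory of support varieties over $\bar k$, as in Chapter 5 of \cite{Benson}. The module $\bar\pi$ is periodic and absolutely indecomposable, so its variety is a single line. This line must be the image of the variety of $C$. By Quillen stratification and the restriction theorem, the variety of $\bar\pi$ over any subgroup $Q$ is a union of lines coming from subgroups of $Q$ of order $\ell$.

Let $\xi\in H^*(H',\Z)$ be the top Chern class of the representation induced from a nontrivial complex character of $C$. Its restriction to $C$ is invertible in Tate cohomology. Its restriction to any other subgroup of order $\ell$ is zero, because that subgroup fixes a nonzero vector. Choose $i,i'>0$ so that $\xi^ic^{-i'}$ has degree zero. The ring $\hH^0_{H'}$ is finite, so some power $\iota$ of $\xi^ic^{-i'}$ is idempotent. This idempotent is central in $\hH_{H'}$, and it restricts to $1$ in the nonzero ring $\hH_C$.

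Let $g\in G\setminus H'$ and put $Q=H'\cap{}^gH'$. Every subgroup of $Q$ of order $\ell$ differs from $C$ or from ${}^gC$. Thus $\xi\cdot{}^g\xi$ vanishes on the variety of $\bar\pi$ over $Q$. The idempotent $\iota\cdot{}^g\iota\in\hH_Q^0$ is then nilpotent modulo $\varpi$, and so it is zero. The Mackey formula now gives
$$\iota\cdot\res^G_{H'}\tr_{H'}^G(x)=x\qquad(x\in\iota\hH_{H'}).$$
Hence the $R$-algebra map $\iota\cdot\res:\hH_G\to\iota\hH_{H'}$ has the $R$-linear section $\tr$. It is bijective in degree zero, because $R/N$ is indecomposable and $\iota\neq0$. It follows that $\tr(\iota)=1$. Since $\tr(\iota\cdot\res\,h)=\tr(\iota)h$, it is bijective in all degrees. We identify the two rings.

Consider the $\O$-algebra map $\psi:\O[Z]^\sigma\to\iota\hH^0_{H'}=R/N$ given by the action on $\Pi$. Lift $\iota$ to an idempotent $\tilde\iota\in\End_{R[H']}(\Pi)$. The summand $(1-\tilde\iota)\Pi$ is projective over $C$, hence over $Z$, so each $t\neq1$ in $Z$ has trace zero on it. The transfer to $G$ of an $H'$-endomorphism $f$ is the scalar $[G:H']\,\mathrm{trace}(f)/\chi(1)$. By \eqref{Char},
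$$\psi\Big(\sum_{0\leq i<e}t^{q^i}\Big)=\frac{[G:H]\,\chi(t)}{\chi(1)}=\pm(\text{a power of }q)\sum_{0\leq i<e}\zeta(t)^{q^i}.$$
These sums, together with $1$, span $R$ over $\O$, because the trace from $\O[\theta^b]$ to $R$ is surjective. Thus $\psi$ is surjective.

Let $\omega\in\O$ be the Teichm\"uller lift of $q$ and let $t_0$ generate $Z$. Let $u\in\O[Z]$ be the projection of $t_0-1$ to the $\omega$-eigenspace of $\sigma$. Then $u\equiv t_0-1$ modulo the square of the augmentation ideal. Hence $\O[Z]=\O[u]$ and $\O[Z]^\sigma=\O[u^e]$. The nilpotent element $\psi(u^e)$ thus generates $R/N$ as an $\O$-algebra. Since $m>1$, it is a unit multiple of $\varpi$.

Finally, let $c_H\in H^{2b}(H,\O)$ be the Euler class of the action of $H$ on $\mathbb A^b$. It is invertible in the Tate cohomology of $C$, since $C$ acts freely away from the origin. The element $\sigma$ acts on $H^{2b}(C,\O)$ by $q^{-b}\equiv\omega^{-1}$. We may therefore replace $c_H$ by its projection to the $\omega^{-1}$-eigenspace without changing its restriction to $C$. Then $uc_H$ is $\sigma$-invariant, and $y=\iota uc_H$ lies in $\iota\hH^{2b}_{H'}=\mc H^{2b}$. The class $\iota c_H^e$ is an $R$-multiple of $\iota c$, and restriction to $C$ shows that the multiplier is a unit. Hence $y^e=\psi(u^e)\,\iota c_H^e$ is a unit multiple of $\varpi c$.
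\end{proof}

We can now complete the proof of the main theorem.

\begin{thm}\label{IntExt} For $j>0$ we have
$$\Ext^{2j}_{R[G]}(\Pi,\Pi)\cong\begin{cases}
R/j\mf d&\text{if }\ell^a\nmid j,\\
R/N\varpi^{-1}R&\text{if }\ell^a\mid j\text{ and }n\nmid j,\\
R/NR&\text{if }n\mid j.
\end{cases}$$
Consequently, part (3) of the main theorem holds.
\end{thm}

\begin{proof} We claim that $w_i=1/(\ell-1)$ for $i<a$, and that $w_a=1/(em)$ if $e>1$. For $m>1$ this follows from \eqref{Sum} and Propositions \ref{MacLane} and \ref{Local}. For $m=1$ we have $em=\ell-1$ and $\tau=1/(\ell-1)$, and every $v(\delta_j)$ is an integer. Each $w_i$ with $i<s$ is then a positive integer multiple of $1/(\ell-1)$, and \eqref{Sum} again forces equality.

By \eqref{Rec}, $\alpha_i=v(\mf d)+i$ for $i<a$, and $\alpha_a=v(N)-1/m$ if $e>1$. The formula now follows from Lemma \ref{Levels}. Part (3) follows on dividing by $\mf d$, by Proposition \ref{OverO}.
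\end{proof}

\section{Relation with $p$-adic Groups}\label{S:padic}

Let $F$ be a $p$-adic field with $p\neq\ell$, and let $\rho$ be an irreducible cuspidal representation of a general linear group $\mathbf G$ over $F$, with coefficients in $\bar k$. By the theory of types (see Chapter III of \cite{Vig} and Sections 3 and 5 of \cite{MS}), $\rho$ is compactly induced from a representation $\kappa\otimes\bar\sigma$ of an open subgroup $\mathbf J$ with the following properties. The group $\mathbf J$ has a normal open pro-$p$ subgroup $J^1$ on which $\kappa$ is irreducible, and $\mathbf J/J^1\cong G\times\Z$ for a finite general linear group $G$. The representation $\bar\sigma$ of $\mathbf J/J^1$ is irreducible and cuspidal on $G$. Finally, $\Hom_{J^1}(\kappa,\rho)\cong\bar\sigma$.

\begin{cor} In the category of smooth representations, $\Ext^*_{\mathbf G}(\rho,\rho)$ is the graded tensor product of $\Ext^*_{G}(\bar\sigma,\bar\sigma)$ with an exterior algebra on one class of degree one. If $\bar\sigma$ is not supercuspidal, the first factor is given by part (2) of the main theorem.
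\end{cor}

\begin{proof} The functor sending a representation $V$ of $G\times\Z$ to the compact induction of $\kappa\otimes V$ is exact. It has the exact right adjoint $\Hom_{J^1}(\kappa,-)$, and the unit of the adjunction is an isomorphism on $\bar\sigma$. The functor therefore induces an isomorphism of algebras $\Ext^*_{G\times\Z}(\bar\sigma,\bar\sigma)\to\Ext^*_{\mathbf G}(\rho,\rho)$. Since $\Z$ acts on $\bar\sigma$ by scalars, the K\"unneth formula gives the result.
\end{proof}

\end{document}
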